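\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\NE}{\mathcal N_E}
\newcommand{\HE}{\mathcal H_E}
\newcommand{\KE}{\mathcal K_E}
\newcommand{\SE}{\mathcal S(E)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{\sc Fundamental groups and reductive structures of orbits of conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a faithful normal conditional expectation of a von Neumann algebra $M$ onto a subalgebra $N$. Argerami and Stojanoff constructed a covering $\X(E)$ of the unitary orbit of $E$ and conjectured that it is always universal. We compute $\pi_1(\X(E))$ for every $M$ and $E$: it is the quotient of $K_0(M)$ by the images of $K_0(N)$ and $K_0(N'\cap M)$. The fundamental group of the orbit is an explicit central extension of the Weyl group of $E$ by this quotient. It follows that the conjecture is false. If $M$ has separable predual, the conjecture holds for all expectations on $M$ exactly when the finite part of $M$ is a direct sum of an abelian algebra, at most one II$_1$ factor, and finitely many matrix algebras whose sizes have squarefree product. We also decide, for every $E$, whether its orbit has a reductive structure. This happens if and only if, over the properly infinite part of $N$, the centralizer of $E$ is contained in $N$.
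\end{abstract}

\section{Introduction.}

Let $M$ be a von Neumann algebra. We write $G_M$, $\U_M$ and $\Z(M)$ for its invertible group, unitary group and center, and $\mathcal E(M)$ for the set of its faithful normal conditional expectations. Fix $E\in\mathcal E(M)$, with range $N$. The formula
\[
L_g(E)=gE(g^{-1}\cdot g)g^{-1}
\]
defines the similarity orbit and the unitary orbit of $E$,
\[
\SE=\{L_g(E):g\in G_M\}\simeq G_M/I_E,\qquad
\U(E)=\{L_u(E):u\in\U_M\}\simeq\U_M/\NE .
\]
Here $I_E$ and $\NE$ are the isotropy groups, and both orbits carry the quotient of the norm topology. The centralizer of $E$ is the von Neumann algebra
\[
M_E=\{y\in N'\cap M: E(ym)=E(my)\ \text{for all } m\in M\}.
\]
The identity component of $\NE$ is $\HE=\U_N\U_{M_E}$ (see \cite{weyl}), and $W(E)=\NE/\HE$ is called the Weyl group of $E$.

These orbits were first studied under the assumptions of finite index or $N'\cap M\subseteq N$ (\cite{ansto}, \cite{alrs}, \cite{lr}). The general case was taken up by Argerami and Stojanoff in \cite{AS}. Our purpose is to answer the two questions which that paper leaves open: what is the fundamental group of the orbit, and for which $E$ is the orbit reductive?

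\bigskip
In \cite{AS} it is shown that
\[
\X(E)=\U_M/\HE\longrightarrow\U(E)
\]
is a covering with group $W(E)$, and it is conjectured that $\X(E)$ is always simply connected. The conjecture is proved there when $M$ is properly infinite, when $M$ is a II$_1$ factor and $E$ has finite index, and when $E$ is the canonical expectation onto the centralizer of a state. The last case rests on the work of Andruchow and Varela \cite{av}. We follow these two papers in translating the problem into one about traces of projections.

Let $z$ be the largest finite central projection of $M$, and let $\Tr(x)$ be the center valued trace of $xz$. For a von Neumann subalgebra $B\subseteq M$, let $\Lambda(B)$ be the additive group generated by the elements $\Tr(p)$, with $p$ a projection of $B$. Thus $\Lambda(M)$ is a copy of $K_0(M)$, and $\Lambda(B)$ is the image of $K_0(B)$ in it. Put
\begin{equation}\label{defD}
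D(N\subseteq M)=\Lambda(M)\big/\big(\Lambda(N)+\Lambda(N'\cap M)\big).
\end{equation}
We prove, with no restriction on $M$ or $E$, that $\pi_1(\X(E))\simeq D(N\subseteq M)$. In particular this group depends only on the inclusion. We also identify $\pi_1(\U(E))$ as an explicit central extension
\begin{equation}\label{ext}
0\to D(N\subseteq M)\to\pi_1(\U(E))\to W(E)\to 1
\end{equation}
(Theorem \ref{pi1}). This has the following consequences.
\begin{enumerate}
\item The conjecture holds if $N'\cap M\subseteq N$, if $N$ is abelian, or if $M$ is of type II$_1$ and $\Z(M)\subseteq N$. So it holds for all II$_1$ factors, whatever the index (Corollary \ref{positive}).
\item It fails for $M=M_4(\mathbb C)$ (Example \ref{matrix}). It also fails for sums of two II$_1$ factors, where $\pi_1(\U(E))$ can be any central extension of a countable group by the circle, taken as a discrete group (Proposition \ref{realize}).
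\item Among factors, and among algebras with separable predual, it holds for every $E\in\mathcal E(M)$ if and only if $Mz$ has the form described in the abstract (Theorem \ref{classif}).
\end{enumerate}

\bigskip
On the geometric side, it is proved in \cite{AS}, for algebras with separable predual, that $\SE$ is a homogeneous reductive space if $N$ is finite or if $M_E\subseteq N$. It is also proved there that every infinite algebra carries some expectation whose orbit is not reductive. We give a necessary and sufficient condition for each single expectation, in arbitrary algebras. If $c$ is the largest finite central projection of $N$, the orbit is reductive if and only if
\[
(1-c)M_E\subseteq N
\]
(Theorem \ref{reductive}).

\bigskip
Section 2 describes the isotropy groups near the identity. Section 3 computes the fundamental groups, section 4 contains the classification, and section 5 deals with reductive structures. Results of \cite{AS} are quoted with the numbering of the arXiv version. Comparison of projections, the center valued trace and Dixmier's approximation theorem are used as in \cite{kr}.

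\section{The isotropy groups.}

The results of this section are those of \cite[4.5--4.9]{AS}, whose construction goes back to \cite{cd}. We prove them again because we need them without separability.

We shall use the following standard fact. If $C\subseteq B$ are von Neumann algebras and $f\in C$ is a projection with central support $c_f$ in $C$, then
\begin{equation}\label{corner}
(fCf)'\cap fBf=(C'\cap B)f\simeq(C'\cap B)c_f ,
\end{equation}
the isomorphism being multiplication by $f$. Note also that $M_E$ contains $\Z(M)$ and $\Z(N)$, and that $E(M_E)=N\cap M_E=\Z(N)$.

By a maximality argument there are normal states $\varphi_i$ of $N$, with supports $p_i$, such that the central supports $c_i$ of the $p_i$ are orthogonal and add up to $1$. We can arrange that for each $i$ either $c_i\le 1-c$, or $c_i\le c$ and $\varphi_i$ is tracial. Put $\psi_i=\varphi_i\circ E$.

\begin{pro}\label{proj}
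For each $x\in M$ there is a unique $F(x)\in M_E$ such that
\begin{equation}\label{defF}
\psi_i(F(x)y)=\psi_i(xy)\quad\text{for all $i$ and all } y\in M_E .
\end{equation}
The map $\Delta=E+F(1-E)$ is a bounded $*$-preserving projection of $M$ onto $N+M_E$, with kernel $\ker E\cap\ker F$.
\end{pro}

\begin{proof}
The state $\psi_i$ has support $p_i$, and $M_Ep_i$ lies in the centralizer of its restriction to $p_iMp_i$. By Takesaki's theorem \cite{take} there is a $\psi_i$-preserving conditional expectation $F_i:p_iMp_i\to M_Ep_i$. By (\ref{corner}), multiplication by $p_i$ is an isomorphism of $M_Ec_i$ onto $M_Ep_i$. So the equations $F(x)p_i=F_i(p_ixp_i)$ define a contractive $*$-preserving projection $F$ onto $M_E$, and it satisfies (\ref{defF}). Uniqueness holds because an element $w\in M_E$ with $\psi_i(ww^*)=0$ for all $i$ is zero.

Let $x\in\ker E$ and $w=E(F(x))\in\Z(N)$. Then
\[
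\psi_i(ww^*)=\psi_i(F(x)w^*)=\psi_i(xw^*)=\varphi_i(E(x)w^*)=0 .
\]
Hence $F(\ker E)\subseteq\ker E$, so that $E\Delta=E$ and $\ker\Delta=\ker E\cap\ker F$. Finally, $\Delta$ takes values in $N+M_E$ and fixes $N$. It fixes $M_E$ because $E(M_E)\subseteq M_E$.
\end{proof}

\begin{pro}\label{lie}
If $\|x\|<1/4$, then $e^x\in I_E$ if and only if $x\in N+M_E$. Consequently $I_E$ and $\NE$ are Banach--Lie subgroups, whose Lie algebras are $N+M_E$ and its skew-adjoint part. The maps $G_M\to\SE$, $\U_M\to\U(E)$ and $\U_M\to\X(E)$ are analytic principal bundles.
\end{pro}

\begin{proof}
The groups $G_N$ and $G_{M_E}$ commute and lie in $I_E$, which gives one implication. Conversely, let $e^x\in I_E$. Since $\|\ad x\|<\log 2$, the operator $\ad x=\log(\Ad e^x)$ commutes with $E$. Then so does $\ad y$, where $y=x-E(x)$. For $n\in N$ we get
\[
[y,n]=E([y,n])=[E(y),n]=0 .
\]
Therefore $E([y,m])=[y,E(m)]=0$ for all $m\in M$, that is, $y\in M_E$.

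In particular $\HE$ is open in $\NE$. The Lie algebras are complemented by Proposition \ref{proj}, so the remaining assertions follow from the quotient theorem for Banach--Lie groups \cite[Ch.~III, \S1]{bou}.
\end{proof}

\section{The fundamental group of $\U(E)$.}

\subsection{Loops of unitaries.}

Let $\rho:\widetilde\U\to\U_M$ be the universal covering group. Its kernel is the central subgroup $\pi_1(\U_M)$. For $h\in M_{sa}$, let $\Exp(h)\in\widetilde\U$ be the class of the path $t\mapsto e^{2\pi ith}$, $0\le t\le1$. The map $\Exp$ is continuous, and it takes sums of commuting elements to products.

Since $\Tr$ is bounded and vanishes on commutators, it integrates to a homomorphism
\[
\delta:\widetilde\U\to\Z(M)_{sa},\qquad \delta(\Exp(h))=\Tr(h).
\]
This is the determinant of de la Harpe and Skandalis \cite{hs}.

The next lemma is known (see \cite{ass}, \cite{han}, \cite{sch}). We include an argument that covers all finite algebras at once, since infinite products of matrix algebras will be needed.

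\begin{lem}\label{loops}
The group $\pi_1(\U_M)$ is generated by the elements $\Exp(p)$, with $p$ a projection of $M$, and $\delta$ maps it isomorphically onto $\Lambda(M)$.
\end{lem}

\begin{proof}
The unitary group of a properly infinite algebra is simply connected \cite{han}, so we may assume that $M$ is finite. Let $\Sigma$ be the subgroup generated by the $\Exp(p)$, and let $\theta:\mathbb T\to(-\frac12,\frac12]$ be the argument divided by $2\pi$. Put
\[
s(u)=\Exp(\theta(u))\Sigma\in\widetilde\U/\Sigma .
\]
If $u=e^{2\pi ik}$ with $k\in M_{sa}$, then $k-\theta(u)$ is a function of $k$ with spectrum in $\mathbb Z$. Hence $s(u)=\Exp(k)\Sigma$ for every such $k$. We shall show that $s$ is continuous. Then the connected covering $\widetilde\U/\Sigma\to\U_M$ has a section, and so $\Sigma=\pi_1(\U_M)$.

Let $u_n\to u$, $h=\theta(u)$, $h_n=\theta(u_n)$ and $0<\varepsilon<1/4$. Let $e_n$ be the spectral projection of $|h_n|$ for $[\frac12-\varepsilon,\frac12]$. Choose a continuous function $f$ on $\mathbb T$ which vanishes near $-1$ and equals $1$ where $|\theta|\le\frac12-\varepsilon$. Since $f$ and $f\theta$ are continuous,
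\[
(h-h_n)(1-e_n)=\big(hf(u_n)-(f\theta)(u_n)\big)(1-e_n)\to0 .
\]
Thus $[h,e_n]\to0$ and, writing $a_n=e_nhe_n$, we have $h-h_n(1-e_n)-a_n\to0$. The function $\theta^2$ is continuous too, so $a_n^2-h_n^2e_n\to0$. For large $n$ it follows that $(\frac12-2\varepsilon)e_n\le|a_n|\le\frac12e_n$. Define
\[
k_n=h_n(1-e_n)+\tfrac12\operatorname{sign}(a_n),\qquad
k_n'=h_n(1-e_n)+\tfrac12\operatorname{sign}(h_ne_n).
\]
For large $n$ we have $e^{2\pi ik_n}=u_n(1-e_n)-e_n=e^{2\pi ik_n'}$, and $k_n'$ commutes with $h_n$. Therefore
\[
s(u_n)=\Exp(k_n)\Exp(h_n-k_n')\Sigma ,
\]
where $\limsup\|k_n-h\|\le2\varepsilon$ and $\|h_n-k_n'\|\le\varepsilon$. As $\varepsilon$ is arbitrary, $s(u_n)\to s(u)$.

It remains to see that $\delta$ is injective on $\Sigma$. Since $\Sigma$ is central, unitarily equivalent projections have the same $\Exp$. Given projections $p$ and $q$, the comparison theorem lets us conjugate $q$ so that $qw\ge(1-p)w$ and $q(1-w)\le1-p$, for some central projection $w$. Then $p$ and $q$ commute, and $p+q-w$ is a projection. Also $\Exp(p)^{-1}=\Exp(-1)\Exp(1-p)$. By induction, every element of $\Sigma$ has the form $\Exp(k+r)$, where $r$ is a projection and $k$ is central with spectrum in $\mathbb Z$. If $k+\Tr(r)=0$, then $\Tr(r)$ is a projection. This forces $r=\Tr(r)$, and so $k+r=0$.
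\end{proof}

\subsection{Traces of projections.}

The following lemma uses the exhaustion argument that Kadison \cite{kad} applied to maximal abelian subalgebras.

\begin{lem}\label{thin}
Let $B$ be a finite von Neumann algebra, with center $Z$ and center valued trace $\Tr$. Let $C$ be a von Neumann subalgebra with unit $e$, such that $Ze\subseteq C$. Call a nonzero projection $f\in C$ \emph{thin} if $fCf=Zf$.
\begin{enumerate}
\item If $C$ has no thin projections, every $a\in Z$ with $0\le a\le\Tr(e)$ is the trace of a projection of $C$.
\item If $e=1$ and $C'\cap B\subseteq C$, every projection of $B$ is equivalent to a projection of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a nonzero projection $f\in C$ is not thin. Then it has a subprojection $r\in C$ outside $Zf$, and the central supports of $r$ and $f-r$ in $B$ are not orthogonal. Cutting one of these two projections by a suitable central projection, we get a nonzero projection $f'\le f$ in $C$ with $\Tr(f')\le\frac12\Tr(f)$.

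In case 2, put $a=\Tr(p)$, where $p$ is the given projection. In both cases, choose a maximal projection $q\in C$ with $\Tr(q)\le a$, and suppose that $b=a-\Tr(q)\ne0$. Take $\varepsilon>0$ and a nonzero projection $w\in Z$ with $b\ge\varepsilon w$. Then $f_0=(e-q)w\neq0$. It suffices to find a nonzero projection $f\le f_0$ in $C$ with $\Tr(f)\le b$, since $q+f$ will contradict maximality.

If there is no thin projection under $f_0$, we obtain $f$ by repeating the first step. Otherwise we are in case 2, and we take a thin $f\le f_0$. By (\ref{corner}),
\[
fBf=(fCf)'\cap fBf=(C'\cap B)f\subseteq fCf=Zf ,
\]
so $f$ is abelian in $B$. Since $q\precsim p$, the element $b$ is the trace of a projection $p'\in B$, whose central support dominates $w$. Hence $f\precsim p'$, and $\Tr(f)\le b$.
\end{proof}

\begin{lem}\label{commutant}
For every $E\in\mathcal E(M)$ with range $N$, we have $\Lambda(M_E)=\Lambda(N'\cap M)$.
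\end{lem}

\begin{proof}
The projection $z$ is an orthogonal sum of supports of normal tracial states of $M$. Let $\tau$ be such a state, with support $w$, and put $B=(N'\cap M)w$. We shall show that $M_E$ contains a maximal abelian subalgebra of $B$. By Lemma \ref{thin}, every projection of $B$ is then equivalent to one in $M_Ew$, and the result follows by adding over the projections $w$.

The state $\psi=\tau\circ E$ satisfies $\psi(nx)=\psi(xn)$ for $n\in N$ and $x\in M$. So the density of $\psi|_{Mw}$ with respect to $\tau$ has its spectral projections in $B$. Let $y$ belong to a maximal abelian subalgebra of $B$ containing these projections. Then $\psi(ym)=\psi(my)$ for all $m\in M$.

Fix $m$ and put $d=E(ym-my)$. For $n\in N$,
\[
\tau(nd)=\psi(ynm)-\psi(nmy)=0 .
\]
Hence $ed=0$, where $e\in\Z(N)$ is the support of $\tau|_N$. On the other hand $e\ge w$ and $ym-my\in Mw$, so $ed=d$. Thus $d=0$ and $y\in M_E$.
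\end{proof}

\subsection{The universal covering.}

By Lemma \ref{loops}, the map $(\rho,\delta)$ identifies $\widetilde\U$, as an abstract group, with the subgroup
\[
\big\{(e^{2\pi ih},\Tr(h)+\lambda): h\in M_{sa},\ \lambda\in\Lambda(M)\big\}
\]
of the direct product $\U_M\times\Z(M)_{sa}$. In type II$_1$ this subgroup is the whole product, as observed by Sarkowicz \cite{sar}. Let $\widetilde{\mathcal N}_E$ consist of the pairs whose first coordinate is in $\NE$. Let $\widetilde{\mathcal H}_E$ be the subgroup generated by
\[
\Exp(h)=(e^{2\pi ih},\Tr(h)),\qquad h\in N_{sa}\cup(M_E)_{sa}.
\]

\begin{teo}\label{pi1}
Let $M$ be any von Neumann algebra, and let $E\in\mathcal E(M)$ have range $N$. Then
\begin{enumerate}
\item the universal covering of $\U(E)$ is $\widetilde\U/\widetilde{\mathcal H}_E$, and $\pi_1(\U(E))\simeq\widetilde{\mathcal N}_E/\widetilde{\mathcal H}_E$;
\item $\pi_1(\X(E))\simeq D(N\subseteq M)$;
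\item $\pi_1(\U(E))$ is a central extension of $W(E)$ by $D(N\subseteq M)$, as in \emph{(\ref{ext})}.
\end{enumerate}
In particular, $\X(E)$ is the universal covering if and only if $\Lambda(M)=\Lambda(N)+\Lambda(N'\cap M)$.
\end{teo}

\begin{proof}
The group $\widetilde{\mathcal H}_E$ is path connected, and by Proposition \ref{lie} it is open in $\widetilde{\mathcal N}_E$. So it is the identity component of both $\widetilde{\mathcal N}_E$ and $\rho^{-1}(\HE)=\pi_1(\U_M)\widetilde{\mathcal H}_E$. The bundle $\widetilde\U\to\widetilde\U/\widetilde{\mathcal H}_E$ has connected fibre and simply connected total space, so its base is simply connected. This base covers $\U(E)$ with group $\widetilde{\mathcal N}_E/\widetilde{\mathcal H}_E$, which proves 1. It also covers $\X(E)$, with group
\[
\pi_1(\U_M)\big/\big(\pi_1(\U_M)\cap\widetilde{\mathcal H}_E\big).
\]
This group is central in $\widetilde{\mathcal N}_E/\widetilde{\mathcal H}_E$, and the quotient by it is $\NE/\HE=W(E)$. By Lemmas \ref{loops} and \ref{commutant}, items 2 and 3 will follow from
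\begin{equation}\label{image}
\delta\big(\pi_1(\U_M)\cap\widetilde{\mathcal H}_E\big)=\Lambda(N)+\Lambda(M_E).
\end{equation}

The inclusion $\supseteq$ is seen on the elements $\Exp(p)$. For the other one, recall that $N$ and $M_E$ commute. Hence every $\xi\in\widetilde{\mathcal H}_E$ is a product $\xi_1\xi_2$ of the classes of a path in $\U_N$ and a path in $\U_{M_E}$. If $\rho(\xi)=1$, then $\rho(\xi_1)=\rho(\xi_2)^{-1}$ lies in $N\cap M_E=\Z(N)$. Write it as $e^{2\pi ih}$, with $h\in\Z(N)_{sa}$. Then
\[
\xi=\big(\xi_1\Exp(-h)\big)\big(\Exp(h)\xi_2\big)
\]
is the product of the classes of a loop in $\U_N$ and a loop in $\U_{M_E}$. By Lemma \ref{loops} applied to $N$ and to $M_E$, these loops are generated by projections of the two algebras. This proves (\ref{image}).
\end{proof}

Projections of $Nz$ lift to projections of $N$, and $(N'\cap M)z=(Nz)'\cap Mz$. Therefore
\begin{equation}\label{finitepart}
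D(N\subseteq M)=D(Nz\subseteq Mz).
\end{equation}

\begin{cor}\label{positive}
The covering $\X(E)$ is universal, and $\pi_1(\U(E))\simeq W(E)$, in each of the following cases:
\begin{enumerate}
\item $(N'\cap M)z\subseteq Nz$;
\item $Nz$ is abelian;
\item $Mz$ is of type II$_1$ and $\Z(M)z\subseteq Nz$.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{finitepart}) we may assume that $z=1$. In cases 1 and 2, apply Lemma \ref{thin}(2) to $N$, or to a maximal abelian subalgebra of $M$ containing $N$.

In case 3, let $e\in\Z(N)$ be the supremum of the central supports in $N$ of the thin projections of $N$. If $f$ is thin, (\ref{corner}) gives $(N'\cap M)c_f\simeq fMf$. So $(N'\cap M)e$ has no nonzero abelian projections, and hence no thin ones. Neither has $N(1-e)$. Let $a\in\Z(M)$, with $0\le a\le1$. By Lemma \ref{thin}(1), $a\Tr(e)\in\Lambda(N'\cap M)$ and $a\Tr(1-e)\in\Lambda(N)$. Their sum is $a$.
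\end{proof}

This contains the three cases of \cite[Theorem 2.6]{AS}. Indeed, $z=0$ if $M$ is properly infinite, and II$_1$ factors fall under 3. The centralizer of a faithful normal state falls under 1, because its finite part $Nz$ is the relative commutant of a density.

\begin{exa}\label{matrix}
Let $M=M_n(\mathbb C)$ and $N=\bigoplus_jM_{k_j}(\mathbb C)\otimes1_{m_j}$, so that $n=\sum_jk_jm_j$. The minimal projections of $N$ have ranks $m_j$, and those of $N'\cap M$ have ranks $k_j$. For every expectation onto $N$ we obtain
\[
\pi_1(\X(E))\simeq\mathbb Z/d,\qquad d=\gcd(k_1,m_1,k_2,m_2,\dots).
\]
Note that $d^2$ divides $n$.

Take $N=M_2(\mathbb C)\otimes1\subseteq M_4(\mathbb C)$. All automorphisms of $N$ are inner, so $W(E)$ is trivial, while $\pi_1(\U(E))=\mathbb Z/2$. This disproves the conjecture. It also shows that Remark 2.7 of \cite{AS} is incorrect, and that ``finite factor'' in the abstract of \cite{AS} must be read as ``II$_1$ factor''. For the trace preserving expectation, this orbit is one of the matrix Grassmannians $PU(kl)/(PU(k)\otimes PU(l))$ studied by Ershov \cite{ers}.
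\end{exa}

The next result shows that the failure is not confined to type I, and that (\ref{ext}) need not split. We denote by $R$ the hyperfinite II$_1$ factor.

\begin{pro}\label{realize}
Let $1\to\mathbb T\to\widehat G\to G\to1$ be a central extension of abstract groups, with $G$ countable. Then there is an expectation $E$ on a direct sum of two II$_1$ factors such that $W(E)\simeq G$ and $\pi_1(\U(E))\simeq\widehat G$. If $G$ is finite, $E$ has finite index.
\end{pro}

\begin{proof}
Let $\sigma$ be a normalized $2$-cocycle of the extension, and let $\alpha$ be an outer action of $G$ on $R$. Put
\[
M=(R\rtimes_\alpha G)\oplus(R\rtimes_{\alpha,\sigma}G),
\]
with canonical unitaries $u_g$ and $v_g$. Thus $\widehat G\simeq\{\lambda v_g:\lambda\in\mathbb T,\ g\in G\}$. Let $N=\{(r,r):r\in R\}$, and let $E$ be the expectation that preserves the average of the two traces. Its index is finite if $G$ is finite.

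Since $\alpha$ is outer, $N'\cap M=M_E=\mathbb C^2$, and the unitaries normalizing $R$ in the two summands are the $ru_g$ and the $rv_g$, with $r\in\U_R$. A pair of them normalizes $N$ exactly when both induce the same automorphism of $R$. Hence
\[
\NE=\{(ru_g,\lambda rv_g):r\in\U_R,\ \lambda\in\mathbb T,\ g\in G\},
\]
and $W(E)\simeq G$. Moreover $\widetilde{\mathcal N}_E=\NE\times\mathbb R^2$ and $D(N\subseteq M)=\mathbb R^2/(\mathbb R(1,1)+\mathbb Z^2)$. The map
\[
\big((ru_g,\lambda rv_g),(s,t)\big)\longmapsto e^{2\pi i(s-t)}\lambda v_g
\]
is a homomorphism $\widetilde{\mathcal N}_E\to\widehat G$ which kills the generators of $\widetilde{\mathcal H}_E$. It induces isomorphisms $D(N\subseteq M)\to\mathbb T$ and $W(E)\to G$. By Theorem \ref{pi1}, it induces an isomorphism $\pi_1(\U(E))\to\widehat G$.
\end{proof}

\section{The algebras on which $\X(E)$ is always universal.}

We need a theorem of Popa \cite{popa} for algebras with nontrivial center, a setting treated by Sinclair and Smith \cite{ss}. Here is a short proof of the form that we use.

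\begin{lem}\label{irreducible}
A type II$_1$ algebra $Q$ with separable predual contains a unital subfactor $P$ with $P'\cap Q=\Z(Q)$.
\end{lem}

\begin{proof}
Fix a faithful normal tracial state, with norm $\|\cdot\|_2$. For a subalgebra $B$, let $E_{B'}$ be the trace preserving expectation onto $B'\cap Q$. We claim that if $\Tr(y)=0$, there is a unital full matrix algebra $B\subseteq Q$ with $\|E_{B'}(y)\|_2^2\le\frac34\|y\|_2^2$.

Let $y\neq0$. By Dixmier's theorem there is a unitary $u$ with $\|[u,y]\|_2>\|y\|_2$, and we may take $u=\sum_j\lambda_jp_j$ with finite spectrum. Choose projections $q_j\le p_j$ with $\Tr(q_j)=\lfloor n\Tr(p_j)\rfloor/n$. For large $n$, the unitary $v=\sum_j\lambda_jq_j+1-\sum_jq_j$ still satisfies $\|[v,y]\|_2>\|y\|_2$. Any unital copy of $M_n(\mathbb C)$ generates, together with $\Z(Q)$, an algebra containing orthogonal projections with the same traces as the $q_j$. So a unitary conjugate $B$ of this copy satisfies $v\in B\vee\Z(Q)$. Then $v$ commutes with $E_{B'}(y)$, whence $\|y\|_2<2\|y-E_{B'}(y)\|_2$. The claim follows.

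The algebra $B'\cap Q$ is again of type II$_1$, with the same center, and $E_{B'}$ preserves $\Tr$. Take a $\|\cdot\|_2$-dense sequence $(y_k)$ in $\ker\Tr$ in which every term occurs infinitely often. Construct matrix algebras $B_k$ inductively, applying the claim in the relative commutant of $B_1\vee\dots\vee B_{k-1}$ to the expectation of $y_k$ onto it. The $B_k$ commute, so they generate a factor $P$. By construction $E_{P'}$ vanishes on $\ker\Tr$, which means that $P'\cap Q=\Z(Q)$.
\end{proof}

\begin{teo}\label{classif}
Let $M$ be a von Neumann algebra whose type II$_1$ part, if present, is a factor or has separable predual. The following conditions are equivalent:
\begin{enumerate}
\item $\X(E)$ is the universal covering of $\U(E)$ for every $E\in\mathcal E(M)$.
\item The finite part of $M$ has the form
\[
Mz\simeq A\oplus Q\oplus M_{n_1}(\mathbb C)\oplus\dots\oplus M_{n_r}(\mathbb C),
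\]
where $A$ is abelian, $Q$ is a II$_1$ factor and the product $n_1\cdots n_r$ is squarefree. Any of the summands may be absent.
\end{enumerate}
In particular, a factor satisfies 1 unless it is $M_n(\mathbb C)$ with $n$ divisible by the square of a prime.
\end{teo}

\begin{proof}
$2\Rightarrow1$. By (\ref{finitepart}) we may assume that $z=1$. Put $\Gamma=\Lambda(N)+\Lambda(N'\cap M)$. This group contains all central projections of $M$, and so it contains $\Lambda(A)$.

Let $w$ be the unit of $Q$. We show that $\Lambda(Q)=\mathbb Rw$ lies in $\Gamma$. If $Nw$ has a minimal projection, then by (\ref{corner}) the algebra $(N'\cap M)w$ has a II$_1$ factor as a direct summand. The traces of its projections fill an interval, and so they generate $\mathbb Rw$.

If $Nw$ has no minimal projection, let $e\in\Z(N)$ be the smallest projection above $w$. Then $Ne\simeq Nw$ has no nonzero finite dimensional normal representation, so $e$ is orthogonal to the matrix summands. For each $t\in[0,1]$ there is a projection $p\in Ne$ with $\Tr(pw)=tw$. As $p(1-w)\in A$, we get $tw\in\Gamma$.

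It follows that $\Lambda(M)/\Gamma$ is a quotient of $\bigoplus_j\mathbb Z/n_j$, the $j$-th coordinate being the rank modulo $n_j$ in the $j$-th matrix summand. Since $n_j$ is squarefree, Example \ref{matrix} shows that $\Gamma$ maps onto each $\mathbb Z/n_j$. Since the $n_j$ are pairwise coprime, it maps onto their direct sum. Hence $\Gamma=\Lambda(M)$.

\medskip
$1\Rightarrow2$. Let $Mw$ be a direct summand with a faithful normal tracial state, and let $N_0\subseteq Mw$ be a unital von Neumann subalgebra. Then $N=N_0\oplus M(1-w)$ is the range of some $E\in\mathcal E(M)$, so condition 1 gives
\begin{equation}\label{vanish}
D(N_0\subseteq Mw)=D(N\subseteq M)=0 .
\end{equation}
Every nonzero finite summand of $M$ contains a nonzero summand of this kind. We use (\ref{vanish}) in four steps. By the rank of a projection in an algebra of type I$_n$ we mean the value of $n\Tr$ at a fixed character of the center.

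\smallskip
(a) Suppose that $Mw$ is of type I$_n$ and that $p^2\mid n$ for a prime $p$. Let $N_0$ be a unital copy of $M_p(\mathbb C)$. Projections of $N_0$ have rank divisible by $n/p$, and projections of $N_0'\cap Mw$ have rank divisible by $p$. So $D(N_0\subseteq Mw)$ maps onto $\mathbb Z/p$, against (\ref{vanish}).

\smallskip
(b) Suppose that $Mw$ is the sum of two algebras of types I$_n$ and I$_{n'}$, possibly with $n=n'$, and that a prime $p$ divides both numbers. Again let $N_0$ be a unital copy of $M_p(\mathbb C)$. The two ranks define a surjection $\Lambda(Mw)\to(\mathbb Z/p)^2$ which kills $\Lambda(N_0'\cap Mw)$. As $\Lambda(N_0)$ is cyclic, this contradicts (\ref{vanish}).

Thus, for $n\ge2$, the type I$_n$ part of $M$ is zero or a factor, and the values of $n$ that occur are squarefree and pairwise coprime.

\smallskip
(c) Suppose that infinitely many values occur. For $l=1,2,\dots$ put $k=(2l+1)^3+1$. Choose three matrix summands, not chosen before, whose sizes are at least $k$ and have the same residue $m$ modulo $k$, with $0\le m<k$. Let $B_l$ be their sum. Embed $N_l=M_k(\mathbb C)\oplus M_m(\mathbb C)$ unitally in $B_l$, so that the second block has multiplicity one in each of the three summands. If $m=0$, that block is omitted.

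The three ranks define a homomorphism $\Lambda(B_l)\to(\mathbb Z/k)^3$, and every value is attained at a projection. The image of $\Lambda(N_l)$ is generated by two elements, so it has at most $k^2$ elements. A projection of $N_l'\cap B_l$ is sent into $\{0,m\}^3$. Hence signed sums of at most $l$ such projections take at most $(2l+1)^3<k$ values. It follows that there is a projection $q_l\in B_l$ such that $\Tr(q_l)$ is not congruent, modulo $\Lambda(N_l)$, to any signed sum of at most $l$ traces of projections of $N_l'\cap B_l$.

Now let $Mw=\prod_lB_l$, $N_0=\prod_lN_l$ and $q=(q_l)$. By (\ref{vanish}), $\Tr(q)$ is congruent modulo $\Lambda(N_0)$ to a signed sum of a finite number $l$ of traces of projections of $N_0'\cap Mw$. Looking at the $l$-th coordinate, we reach a contradiction.

\smallskip
(d) Suppose that the type II$_1$ part $Mw$ is not a factor. Then it has separable predual, and we take for $N_0$ the subfactor of Lemma \ref{irreducible}. We have $\Lambda(N_0)\subseteq\mathbb Rw$, and $\Lambda(N_0'\cap Mw)$ consists of the central elements with spectrum in $\mathbb Z$. If $e$ is a central projection of $Mw$ other than $0$ and $w$, then $e/2$ belongs to $\Lambda(Mw)$ but not to the sum of these two groups. This contradicts (\ref{vanish}).
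\end{proof}

\begin{rem}
The hypothesis on the type II$_1$ part was used only in (d), and it cannot be dropped. Let $R^\omega$ be a tracial ultrapower of $R$. We check that $M=R\oplus R^\omega$ satisfies condition 1.

Given $N\subseteq M$, let $w$ be the unit of $R^\omega$, and let $e\in\Z(N)$ be the smallest projection above $1-w$. Then $Ne$ has separable predual. If $ew=0$, then $\Z(M)\subseteq N$ and Corollary \ref{positive} applies. Otherwise $(N'\cap M)ew$ is diffuse, because separable subalgebras of $R^\omega$ have diffuse relative commutant. So $\mathbb Rw\subseteq\Lambda(N'\cap M)$, and $D(N\subseteq M)=D(N(1-w)\subseteq R)=0$.

We do not classify the nonseparable type II$_1$ algebras which satisfy condition 1. Theorem \ref{pi1} still applies to each expectation on them.
\end{rem}

\section{Reductive structures on $\SE$.}

By Proposition \ref{lie}, $\SE$ is a homogeneous space of $G_M$. In the sense of \cite[Definition 4.10]{AS}, a reductive structure on it is determined by a closed subspace $\mathcal K$ such that
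\[
M=(N+M_E)\oplus\mathcal K,\qquad g\mathcal Kg^{-1}=\mathcal K\quad\text{for all } g\in I_E .
\]
The resulting distribution $L_g(E)\mapsto g\mathcal Kg^{-1}$ is automatically smooth, since $G_M\to\SE$ has analytic local sections. The same description applies to $\U(E)$, with $\NE$ in place of $I_E$ and skew-adjoint elements in place of $M$.

Recall that $c$ is the largest finite central projection of $N$. Let $T(n)$ be the center valued trace of $nc$ in $Nc$. Our candidate for the horizontal space is
\[
\KE=\{x\in\ker E: T(E(xy))=0\ \text{for all } y\in M_E\}.
\]
Since $N(1-c)$ is zero or properly infinite, we can fix $s_1,s_2\in N$ with
\begin{equation}\label{halving}
s_1^*s_1=s_2^*s_2=s_1s_1^*+s_2s_2^*=1-c .
\end{equation}

\begin{lem}\label{invariant}
The space $\KE$ is closed, self-adjoint and invariant under conjugation by $I_E$.
\end{lem}

\begin{proof}
It is clearly closed. It is self-adjoint because $E(x^*y)=E(xy^*)^*$ for $y\in M_E$.

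Let $C$ be the norm closed span of the commutators of elements of $N$. By Dixmier's theorem, $N=\Z(N)+C$. For $w\in\Z(N)$, (\ref{halving}) gives
\[
w(1-c)=[s_1^*,s_1w]+[s_2^*,s_2w]\in C .
\]
So $N=\Z(N)c+C$. Since $T$ vanishes on $C$ and is the identity on $\Z(N)c$, we get $\ker T=C$.

If $g\in I_E$, then $\Ad g$ is a bounded algebra automorphism of $M$ which commutes with $E$. It therefore preserves $N$, $\ker E$, $M_E$ and $C$, and so it preserves $\KE$.
\end{proof}

\begin{teo}\label{reductive}
Let $M$ be any von Neumann algebra, and let $E\in\mathcal E(M)$ have range $N$. The following conditions are equivalent:
\begin{enumerate}
\item $\SE$ has a reductive structure under the action of $G_M$.
\item $\U(E)$ has a reductive structure under the action of $\U_M$.
\item $N+M_E$ has a linear complement in $M$, not necessarily closed, which is invariant under conjugation by $\U_N$.
\item $(1-c)M_E\subseteq N$.
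\item $M=(N+M_E)\oplus\KE$.
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{invariant}, condition 5 implies 1 and 2. Each of 1 and 2 implies 3, after complexifying in the second case.

\smallskip
$3\Rightarrow4$. We use the halving argument that was applied to one particular expectation in \cite[Theorem 4.17]{AS}. Let $P$ be the projection onto $N+M_E$ along the given complement, and put $\Psi=(1-E)P$. This map commutes with $\Ad u$ for $u\in\U_N$, and it takes values in $M_E\subseteq N'$. Hence $\Psi(uxu^*)=\Psi(x)$. Since $\U_N$ spans $N$, we get $\Psi(nx)=\Psi(xn)$ for $n\in N$ and $x\in M$.

For $y\in M_E$, equation (\ref{halving}) now gives
\[
\Psi((1-c)y)=\sum_{j=1}^2\Psi(s_js_j^*y)=\sum_{j=1}^2\Psi(s_j^*ys_j)=2\,\Psi((1-c)y).
\]
So $\Psi((1-c)y)=0$. As $(1-c)y\in M_E$ is fixed by $P$, this says that $(1-c)y=E((1-c)y)\in N$.

\smallskip
$4\Rightarrow5$. By Proposition \ref{proj} it suffices to show that $\KE=\ker E\cap\ker F$. Let $x\in\ker E$. By (\ref{defF}), $F(x)=0$ if and only if $\psi_i(xy)=0$ for all $i$ and all $y\in M_E$.

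If $c_i\le1-c$, this condition holds automatically. Indeed, $y(1-c)\in N$, so
\[
\psi_i(xy)=\varphi_i\big(E(x)\,y(1-c)\big)=0 .
\]
If $c_i\le c$, then $\varphi_i=\varphi_i\circ T$, and $\varphi_i$ is faithful on $\Z(N)c_i$. Replacing $y$ by $yw$, with $w\in\Z(N)$, we see that the condition for this $i$ amounts to $T(E(xy))c_i=0$ for all $y\in M_E$. These $c_i$ add up to $c$, so $F(x)=0$ if and only if $x\in\KE$.
\end{proof}

\begin{cor}
Let $M$ and $N$ be von Neumann algebras.
\begin{enumerate}
\item If $N$ is properly infinite, the orbit of an expectation $E$ onto $N$ is reductive if and only if $M_E=\Z(N)$.
\item All faithful normal expectations onto $N$, from all larger algebras, have reductive orbits if and only if $N$ is finite.
\item All $E\in\mathcal E(M)$ have reductive orbits if and only if $M$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1 is the case $c=0$ of the theorem, and the ``if'' parts of 2 and 3 are the case $c=1$. If $N$ is infinite, the centralizer of $\mathrm{id}\otimes\mathrm{tr}:N\otimes M_2(\mathbb C)\to N\otimes1$ contains $1\otimes M_2(\mathbb C)$, so condition 4 fails. If $M$ is infinite, write $M(1-z)$ as $B\otimes M_2(\mathbb C)$, with $B$ properly infinite. Then use the same expectation on $M(1-z)$, and the identity on $Mz$.
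\end{proof}

Item 3 is \cite[Theorem 4.17]{AS}, now without separability.

\begin{exa}
Unlike $\pi_1(\X(E))$, reductivity depends on $E$ and not only on the inclusion. Let $N$ be an infinite factor, $M=N\bar\otimes B$ and $E=\mathrm{id}\otimes\phi$, where $\phi$ is a faithful normal state of $B$. Then $M_E=1\otimes B_\phi$. So the orbit is reductive exactly when the centralizer $B_\phi$ is trivial.

Every III$_1$ factor $B$ with separable predual has a faithful normal state with trivial centralizer \cite{mv}. It also has states with nontrivial centralizer, such as $\phi(p\cdot p)+\phi((1-p)\cdot(1-p))$ for a projection $p\neq0,1$.
\end{exa}

\begin{rem}
The space $\KE$ involves no choice of state or trace. This is the sense in which the uniqueness asserted in \cite[Proposition 4.13]{AS} is valid, since other reductive structures may exist.

For instance, let $M=M_2(\mathbb C)\oplus M_2(\mathbb C)$ and $E(a,b)=\frac12(a+b,a+b)$. Then $I_E$ consists of the pairs $(g,\lambda g)$ with $\lambda\in\mathbb C\setminus\{0\}$, and $N+M_E$ consists of the pairs whose coordinates differ by a scalar. For every $t\in\mathbb R$, the space
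\[
\{(ta,(t-1)a):\mathrm{tr}(a)=0\}
\]
is an invariant complement, and $\KE$ corresponds to $t=\frac12$. In this example $\U(E)=\X(E)\simeq SO(3)$, so it is also a counterexample to the conjecture.
\end{rem}

\noindent AMS Classification Numbers: 46L10, 46L80 and 58B25.

\end{document}
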